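\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ex}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Determining the typical edge-inducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For integers $k$ and $\ell$, the edge-inducibility $\ind(k,\ell)$ is the largest possible probability that $k$ random vertices of a large graph span exactly $\ell$ edges. Alon, Hefetz, Krivelevich and Tyomkyn asked how small this quantity can be for a given $k$. The answer was known to lie between $\Omega(k^{-1})$ and $O(k^{-1/2})$. We prove that it is $k^{-1+o(1)}$, and that almost every $\ell$ attains this order. More generally, we show that $\sum_\ell \ind(k,\ell)^2\le k^{o(1)}$. It follows that for each fixed $\alpha\in(0,1)$, the number of $\ell$ with $\ind(k,\ell)\ge k^{-\alpha}$ is $k^{2\alpha+o(1)}$.
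\end{abstract}

\section{Introduction}

Consider integers $k\ge2$ and $0\le\ell\le\binom k2$. For a graph $G$ on $n\ge k$ vertices, let $W$ be a uniformly random set of $k$ of its vertices. The maximum of $\Pb[e(G[W])=\ell]$ over all $n$-vertex graphs is non-increasing in $n$, and its limit is the \emph{edge-inducibility} $\ind(k,\ell)$. Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT} introduced it as a coarser version of the inducibility $\ind(H)$ of Pippenger and Golumbic~\cite{PG}. Every $k$-vertex graph $H$ satisfies $\ind(H)\le\ind(k,e(H))$.

The largest edge-inducibilities are well understood. The following theorem was conjectured in~\cite{AHKT}. Its first bound is due to Kwan, Sudakov and Tran~\cite{KST}, Fox and Sauermann~\cite{FS}, and Martinsson, Mousset, Noever and Truji\'c~\cite{MMNT}. The second is due to Kwan and Sauermann~\cite{KS}.

\begin{theorem}\label{thm:known}
For $1\le\ell\le\frac12\binom k2$, we have $\ind(k,\ell)\le 1/e+o_k(1)$ and $\ind(k,\ell)=O(\sqrt{k/\ell})$.
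\end{theorem}

Ueltzen~\cite{U} described the graphs whose inducibility is bounded away from zero. Grebennikov and Kwan~\cite{GK} showed that $\ind(k,\ell)$ is bounded away from zero only if $\ell$ or $\binom k2-\ell$ is within bounded distance of a bounded multiple of $k$. Refining~\cite{FS}, they also proved $\ind(k,\ell)=O(\ell^{-1/4})$ for $1\le \ell\le k-\sqrt k$.

These bounds are attained for special values of $\ell$. For example, a clique of suitable size in an otherwise empty graph gives $\ind(k,\binom a2)=\Omega(a^{-1/2})$. For a general $\ell$, the natural host is the random graph with edge probability $\ell/\binom k2$, which only gives
\begin{equation}\label{eq:lower}
\ind(k,\ell)=\Omega(\ell^{-1/2})\qquad\text{for }\ell\ge1.
\end{equation}
In their concluding remarks, Alon et al.~\cite{AHKT} asked for the asymptotic behavior of the \emph{minimum edge-inducibility}
\[
\eta(k):=\min_{0\le\ell\le\binom k2}\ind(k,\ell),
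\]
and observed that $\eta(k)=\Omega(1/k)$. The best upper bound that we know of is $O(k^{-1/2})$, from Theorem~\ref{thm:known}.

This leads to the question studied here: can a host graph tailored to $\ell$ do much better than the random graph for most $\ell$? Our main result shows that it cannot.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ and all sufficiently large $k$,
\[
\sum_{\ell=0}^{\binom k2}\ind(k,\ell)^2\le k^{\eps}.
\]
\end{theorem}

Note that each term of the sum has its own extremal host graph. The theorem implies that at most $k^{o(1)}T^2$ values of $\ell$ satisfy $\ind(k,\ell)\ge1/T$. Together with~\eqref{eq:lower}, this gives the following.

\begin{corollary}\label{cor:main}
As $k\to\infty$:
\begin{enumerate}
\item[(1)] We have $\eta(k)=k^{-1+o(1)}$. Moreover, $\ind(k,\ell)=k^{-1+o(1)}$ for all but $o(k^2)$ values of $\ell$.
\item[(2)] For fixed $\alpha\in(0,1)$, the number of $\ell$ with $\ind(k,\ell)\ge k^{-\alpha}$ is $k^{2\alpha+o(1)}$.
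\item[(3)] For fixed $\beta\in(0,2)$, we have $\ind(k,\ell)=\ell^{-1/2+o(1)}$ for all but $o(k^\beta)$ values $\ell\le k^\beta$.
\end{enumerate}
\end{corollary}

\begin{remark}
By~\eqref{eq:lower}, the sum in Theorem~\ref{thm:main} is $\Omega(\log k)$, so some unbounded factor is necessary. Our $o(1)$ terms decay very slowly, and we do not decide whether $k\,\eta(k)$ is bounded.
\end{remark}

We expect that the dependence on $k$ disappears if the exponent is raised slightly.

\begin{conjecture}
For every fixed $\eps>0$, the sum $\sum_\ell\ind(k,\ell)^{2+\eps}$ is bounded independently of $k$.
\end{conjecture}

\section{Preliminaries and proof approach}

We use the following form of Finner's inequality~\cite{F}.

\begin{theorem}\label{thm:finner}
Let $f_1,\dots,f_n$ be $[0,1]$-valued functions of finitely many independent random variables. If each variable affects at most $h\ge 1$ of the functions, then $\E\prod_i f_i\le\prod_i(\E f_i^h)^{1/h}$.
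\end{theorem}

We reduce Theorem~\ref{thm:main} to a counting problem for quadratic polynomials in boundedly many variables.

\begin{definition}\label{def:adm}
Consider a positive integer $K$, a constant $C$, \emph{scales} $M_1,\dots,M_r\in[1,\sqrt K]$, and $\sigma\ge1$. Let $P$ be a polynomial in $x_0,\dots,x_r$, always evaluated at $x_0=K$. For $\ell\in\Z$, a set $\Omega\subseteq\Z^r$ is \emph{admissible} if all $x,x'\in\Omega$ satisfy
\begin{enumerate}
\item[(A1)] $|x_i|\le CM_i^2$ and $|x_i-x_i'|\le CM_i$ for $1\le i\le r$,
\item[(A2)] $|P(x)-\ell|\le C\sigma^2$,
\item[(A3)] $|P(x)-P(x')|\le C(\sigma+\sigma^2/\mu)$ whenever $\mu\ge1$ and $x_i=x_i'$ for all $i$ with $M_i<\mu$.
\end{enumerate}
We write $F_P(\ell)$ for the maximum of $|\Omega|/(\sigma M_1\cdots M_r)$ over all admissible $\Omega$.
\end{definition}

Here $x_i$ should be thought of as the number of sampled vertices in a class of size about $M_i^2$. The edges not explained by the classes contribute about $\sigma^2$ to the edge count, and they smooth its distribution at scale $\sigma$.

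\begin{theorem}\label{thm:reduction}
For every fixed $\gamma\in(0,1/50)$ there are $r_0$ and $C$ with the following property. Let $k$ be large, let $\Delta:=k^{21\gamma}$, and let $0\le \ell\le\binom k2$. Then
\[
\ind(k,\ell)\le\Delta^6F_P(2\ell)+k^{-2}
\]
for $K=k$, some $r\le r_0$, some powers of two $\sigma\le k^2$ and $M_i\in[\sqrt\Delta,\sqrt k]$, and some $P(x)=x^TAx+d\cdot x$. Here $A$ is a symmetric integer matrix with entries in $[-2,2]$, and $d$ is an integer vector with entries in $[-C\Delta,C\Delta]$.
\end{theorem}

\begin{theorem}\label{thm:count}
Fix a symmetric integer $(r+1)\times(r+1)$ matrix $A$ and constants $C,\eps>0$. Let $K$ be large, $1\le\Delta\le\sqrt K$, $M_i\in[\sqrt\Delta,\sqrt K]$ and $1\le \sigma\le K^C$. Then
\[
\sum_{\ell\in\Z}\ \max_d\ F_{x^TAx+d\cdot x}(\ell)^2\le\Delta^6K^\eps,
\]
where $d$ ranges over the integer vectors with entries in $[-C\Delta,C\Delta]$.
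\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorems~\ref{thm:reduction} and~\ref{thm:count}]
There are $O((\log k)^{r_0+1})$ choices for $r$, $A$, $\sigma$ and the scales. Apply Theorem~\ref{thm:count} with $\eps=\gamma$ to each of them. This gives $\sum_\ell\ind(k,\ell)^2=O((\log k)^{r_0+1}\Delta^{18}k^\gamma)$, which is at most $k^{400\gamma}$. Since $\gamma$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proof approach}

We prove Theorem~\ref{thm:reduction} in Sections~\ref{sec:red} and~\ref{sec:reg}. The host graph is approximated by a blow-up with boundedly many parts, and the approximation is refined until the error has high rank. An error of high rank with $m$ edges smooths the edge count at scale about $\sqrt m$. The dichotomy between low and high rank is familiar from the quadratic Littlewood--Offord problem~\cite{C,JKSW}, as are decoupling~\cite{CTV} and the Fourier method of Hal\'asz~\cite{H}. Grebennikov and Kwan~\cite{GK2} reduced problems of bounded rank to lattice point counting. The papers~\cite{C,JKSW,GK2} bound the probability of an arbitrary value, whereas we have to count the likely values over all hosts at once.

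Theorem~\ref{thm:count} is proven in Sections~\ref{sec:count} to~\ref{sec:circle} by the circle method (see~\cite{V}). There are about $\prod_iM_i$ essentially different positions of the box in (A1). Ideally, $P$ is nearly injective on a typical box, so that each box contributes $\prod_i M_i^{-1}$ to the sum of squares. This fails at frequencies close to rationals with small denominators. At those frequencies, we show that some of the variables only take values in a range of length $D^2$, each with weight about $1/D$ at most. We absorb these variables into the error term and use induction. The remaining frequencies are handled by Plancherel's theorem.

\subsection{Notation}

We write $\ex(\theta):=\exp(2\pi i\theta)$, and $\|\theta\|$ for the distance from $\theta$ to $\Z$. Fractions $a/q$ are reduced and have $q\ge1$. Implicit constants may depend on all fixed parameters. A quantity is \emph{negligible} if it is $O(K^{-L})$ for every fixed $L$, where $K=k$ in Sections~\ref{sec:red} and~\ref{sec:reg}. We freely use that a nonzero integer of size $K^{O(1)}$ has $K^{o(1)}$ divisors.

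A \emph{blow-up} on a partition is a graph in which each part is a clique or a stable set, and each pair of parts is complete or empty.

\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:red}

Let $G$ be a graph on a set $V$ of $2k$ vertices that maximizes $\Pb[e(G[W])=\ell]$. From now on, let $(\xi_v)_{v\in V}$ be independent and uniform in $\{0,1\}$, and let $W:=\{v:\xi_v=1\}$. By monotonicity,
\begin{equation}\label{eq:bern}
\ind(k,\ell)\le O(\sqrt k)\,\Pb[\,|W|=k,\ e(G[W])=\ell\,].
\end{equation}
Given $S\subseteq V$ and a blow-up $B$ on $V\setminus S$, let $E$ be the adjacency matrix of $G[V\setminus S]$ minus that of $B$. Let $m$ be the number of pairs $\{v,w\}$ with $E_{vw}\ne0$, and put $E(\xi):=\sum_{\{v,w\}}E_{vw}\xi_v\xi_w$. The next lemma is proven in Section~\ref{sec:reg}.

\begin{lemma}\label{lem:reg}
There are a set $S$ with $|S|\le\Delta$ and a blow-up $B$ on $V\setminus S$ with $h=O(1)$ parts such that $m=0$ or the following holds. If $|\theta-a/q|>k^{7\gamma}/\sqrt m$ for all fractions with $q\le\Delta$, then for every real vector $\zeta$,
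\begin{equation}\label{eq:decay}
|\E\,\ex(\theta E(\xi)+\zeta\cdot\xi)|\le k^{-h-5}.
\end{equation}
\end{lemma}

Condition on the outcome of $W\cap S$ that maximizes the probability in~\eqref{eq:bern}, and let $\nu(n)$ be the conditional probability that $|W|=k$ and $e(G[W])=n$. For $v\notin S$, let $d_v\le\Delta$ be the number of neighbors of $v$ in $W\cap S$. Let $d_U$ be a most frequent value of $d_v$ on a part $U$, and let $m'$ be the number of vertices $v$ for which $d_v$ differs from the value of their part. Then
\begin{equation}\label{eq:split}
e(G[W])=e(G[W\cap S])+e(B[W\setminus S])+\sum_Ud_U|W\cap U|+Y,
\end{equation}
where $Y:=E(\xi)+\sum_U\sum_{v\in U}(d_v-d_U)\xi_v$. Put $\sigma_0:=\sqrt{m+m'+1}$.

\begin{claim}\label{cl:smooth}
We have $\nu(\ell)\le O(\Delta^4/\sigma_0)\sum_{|n-\ell|\le\sigma_0}\nu(n)+O(k^{-5})$.
\end{claim}
\begin{proof}
We may assume $\sigma_0>\Delta^4$. We first show that $\hat\nu(\theta):=\sum_n\nu(n)\ex(\theta n)$ is $O(k^{-5})$ unless $\theta$ is within $\Delta/\sigma_0$ of a fraction with $q\le\Delta$.

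Suppose that $m'\le8m$. Split $\hat\nu$ according to the at most $(2k+1)^h$ values of the vector $(|W\cap U|)_U$. The indicator of each value is an average of functions $\ex(\zeta\cdot\xi)$ with unimodular coefficients. Given this value, $e(G[W])-E(\xi)$ is affine in $\xi$. Hence~\eqref{eq:decay} gives the assertion.

Suppose that $m'>8m$. There are at least $m'/2$ disjoint pairs $\{v,w\}$, each inside one part, with $d_v\ne d_w$. At least $m'/4$ of them avoid the vertices with a nonzero row in $E$. Condition on $\xi_v+\xi_w$ for these pairs and on all other variables. This determines $|W|$, and each pair with sum $1$ contributes a factor of modulus $|\cos\pi\theta(d_v-d_w)|$. Thus $|\hat\nu(\theta)|\le\exp(-\Omega(m')\min_{1\le j\le\Delta}\|j\theta\|^2)$, which again gives the assertion.

Let $\chi$ be a sum of disjointly supported smooth bumps of width $O(\Delta/\sigma_0)$, equal to $1$ on the exceptional intervals. Then $\nu(\ell)=\int_0^1\chi(\theta)\hat\nu(\theta)\ex(-\theta\ell)\,d\theta+O(k^{-5})$. The Fourier coefficients of $\chi$ are $O(\Delta^3/\sigma_0)$, and they are negligible at frequencies larger than $\sigma_0$. The claim follows.
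\end{proof}

Give $v\in U$ the weight $|d_v-d_U|+\sum_w|E_{vw}|$. Changing $\xi_v$ changes $Y$ by at most this weight. The total weight is $O(\Delta\sigma_0^2)$, so $|Y|=O(\Delta\sigma_0^2)$.

Let $U_0,\dots,U_r$ be the parts of size at least $8\Delta$, with $U_0$ the largest. Call the $n_i:=\lceil|U_i|/2\rceil$ vertices of least weight in $U_i$ \emph{active}. Each of them has weight $O(\Delta\sigma_0^2/n_i)$. For $i\ge1$, let $M_i$ be $\sqrt{n_i}$ rounded down to a power of two. We generate the active vertices of $W\cap U_i$ as an initial segment, of binomial length, of a uniformly random ordering. Condition on these orderings and on all inactive variables.

Now $W$ is determined by the numbers $a_i:=|W\cap U_i|$. These are independent and have point probabilities $O(n_i^{-1/2})$, where $n_0=\Omega(k)$. Up to negligible probability, each $a_i$ is within $\sqrt{n_i}\log k$ of its mean. On the event $|W|=k$, we have $a_0=k-k_0-\sum_{i\ge1}a_i$ with a known $k_0=O(\Delta)$. Put $x=(k,a_1,\dots,a_r)$. By~\eqref{eq:split},
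\[
2e(G[W])=P(x)+c+2Y,
\]
where $P$ has the form stated in the theorem and $c=O(\Delta^2)$ is constant.

Cut the range of $(a_1,\dots,a_r)$ into $O((\log k)^r)$ boxes with sides $M_i$. In each box, let $\Omega$ be the set of points with $|e(G[W])-\ell|\le\sigma_0$. Let $\sigma$ be $\Delta\sigma_0$ rounded up to a power of two. Then (A1) and (A2) hold with target $2\ell$. Suppose that two points of $\Omega$ differ only in coordinates with $M_i\ge\mu$. The corresponding sets $W$ differ in $O(\sqrt{n_i})$ active vertices of each such $U_i$ and of $U_0$. So the values of $Y$ differ by $O(\Delta\sigma_0^2/\mu)$, and (A3) holds.

Choosing the worst outcome of the conditioning, we obtain
\[
\sum_{|n-\ell|\le\sigma_0}\nu(n)\le O\big((\log k)^rk^{-1/2}\sigma\big)F_P(2\ell)+O(k^{-5}).
\]
The theorem follows from this, Claim~\ref{cl:smooth} and~\eqref{eq:bern}.

\section{Proof of Lemma~\ref{lem:reg}}\label{sec:reg}

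Start with $S=\emptyset$ and the empty graph $B$ with one part. We show that if the conclusion fails, then we can reduce $m$ to $O(mk^{-\gamma})$. To do so, we add $O(k^{20\gamma})$ vertices to $S$ and increase the number of parts to a bounded function of $h$ and $\gamma$. This can happen at most $5/\gamma$ times, so the lemma follows.

Let $X',X''\subseteq V\setminus S$ be disjoint. Let $u_w$, for $w\in X''$, be independent copies of the difference of two independent uniform bits, and put $Z_v:=\sum_{w\in X''}E_{vw}u_w$. Condition on the variables outside $X'\cup X''$ and apply Cauchy--Schwarz, duplicating the variables in $X''$. The resulting phase is affine in the variables in $X'$, so
\begin{equation}\label{eq:decouple}
|\E\,\ex(\theta E(\xi)+\zeta\cdot\xi)|^2\le\E\prod_{v\in X'}|\cos\pi\theta Z_v|.
\end{equation}

Let $V_i$ be the set of vertices whose row in $E$ has at least $k^{i\gamma}$ and fewer than $k^{(i+1)\gamma}$ nonzero entries. There are $O(1)$ such sets, and $|V_i|\le2mk^{-i\gamma}$. Call $(i,j)$ \emph{substantial} if more than $mk^{-\gamma}$ pairs between $V_i$ and $V_j$ have a nonzero entry. We allow $i=j$.

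\begin{claim}\label{cl:sparse}
If $(i,j)$ is substantial and $k^{(i+j+4)\gamma}\le m$, then the conclusion of the lemma holds.
\end{claim}
\begin{proof}
Choose disjoint $X'\subseteq V_i$ and $X''\subseteq V_j$ with at least $mk^{-\gamma}/2$ nonzero entries between them. Let $n_v<k^{(i+1)\gamma}$ be the number of these in row $v$, and put $y_v:=\min\{1,n_v\|\theta\|^2\}$. Since $\E\cos2\pi\theta Z_v=(\cos\pi\theta)^{2n_v}$, we have $\E\|\theta Z_v\|^2=\Omega(y_v)$. Also $\E\|\theta Z_v\|^4=O(y_v^2)$. By the Paley--Zygmund inequality, $\|\theta Z_v\|^2=\Omega(y_v)$ with probability $\Omega(1)$.

With $H:=k^{(j+1)\gamma}$, it follows that $\E|\cos\pi\theta Z_v|^H\le1-\Omega(\min\{1,Hy_v\})$. By Theorem~\ref{thm:finner}, the right-hand side of~\eqref{eq:decouple} is at most
\[
\exp\Big(-\Omega(1)\sum_v\min\{1/H,n_v\|\theta\|^2\}\Big)\le\exp\big(-\Omega(mk^{-\gamma})\min\{k^{-(i+j+2)\gamma},\|\theta\|^2\}\big).
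\]
This is negligible for $\|\theta\|\ge k^\gamma/\sqrt m$.
\end{proof}

So we may assume that every substantial pair satisfies
\begin{equation}\label{eq:dense}
mk^{-\gamma}\le|V_i||V_j|\le4mk^{4\gamma}.
\end{equation}
Put $\alpha:=k^{-5\gamma}$.

\begin{claim}\label{cl:dense}
Let $(i,j)$ be substantial with $|V_i|,|V_j|>k^{20\gamma}$. Then either the conclusion of the lemma holds, or $V_i$ and $V_j$ can be partitioned into $O(1)$ parts so that $E$ is constant on each resulting block of $V_i\times V_j$, apart from $O(mk^{-\gamma})$ entries in total.
\end{claim}
\begin{proof}
Fix an integer $R\ge(2h+11)/\gamma$. A set $J\subseteq V_i$ partitions $V_j$ into classes according to the \emph{pattern} $(E_{vw})_{v\in J}$ of $w$. Say that a row \emph{splits} $J$ if, within some class, it takes two different values at least $\alpha|V_j|$ times each.

Suppose that some $J$ with $|J|\le3^R$ is split by at most $\alpha|V_i|$ rows. Every other row is constant on each class apart from $O(\alpha|V_j|)$ entries. Partitioning the rows by these constants and using~\eqref{eq:dense}, we obtain the second alternative.

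Otherwise, build $J$ by adding splitting rows $3^R$ times. Each step increases the number of classes of size at least $3^{-|J|}\alpha|V_j|$. So we end with more than $3^R$ patterns, each shared by at least $c\alpha|V_j|$ columns, where $c:=3^{-3^R}$. A subspace of dimension $R$ contains at most $3^R$ vectors with entries in $\{0,\pm1\}$. Hence some $R$ of the rows and $R$ of these patterns form a nonsingular matrix.

Repeat this with unused rows to obtain $t=\Omega(\alpha|V_i|)$ disjoint $R$-sets of this kind, using at most $c\alpha|V_i|/2$ rows in total. Let $X'$ be their union and $X'':=V_j\setminus X'$. Even if $i=j$, each chosen pattern keeps at least $s:=\lfloor c\alpha|V_j|/2\rfloor$ columns in $X''$. We have $s,t=\Omega(k^{15\gamma})$ and $st=\Omega(mk^{-11\gamma})$.

By H\"older's inequality, the right-hand side of~\eqref{eq:decouple} is at most $\E\prod_{v\in J}|\cos\pi\theta Z_v|^t$ for one of these $R$-sets $J$. Up to a negligible error, this is at most the probability that $\|\theta Z_v\|\le\log k/\sqrt t$ for all $v\in J$. Condition on all $u_w$ except for $s$ columns of each of the $R$ patterns. Then $(Z_v)_{v\in J}$ has point probabilities $O(s^{-R/2})$. Up to negligible probability, it lies in a box of side $O(\sqrt s\log k)$. So the probability in question is $O(((n+1)/\sqrt s)^R)$ up to a negligible error, where $n$ counts the integers $0<|z|\le O(\sqrt s\log k)$ with $\|\theta z\|\le2\log k/\sqrt t$.

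If $n\le\sqrt s\,k^{-\gamma}$, this gives~\eqref{eq:decay} by the choice of $R$. Otherwise, Lemma~\ref{lem:dioph} gives a fraction with $q=O(k^\gamma\log k)$ and $|q\theta-a|=O(k^\gamma\log k/\sqrt{st})\le k^{7\gamma}/\sqrt m$. Such $\theta$ are excluded in the lemma.
\end{proof}

Move every $V_i$ of size at most $k^{20\gamma}$ into $S$. On the remaining vertices, take the common refinement of the old partition, the sets $V_i$, and the partitions from Claim~\ref{cl:dense}. On the resulting blocks, $B$ is constant and $E$ is constant apart from $O(mk^{-\gamma})$ entries in total. Choosing the new blow-up by majority on each block completes the step.

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

Put $Q(x):=x^TAx$ and $g_j(x):=(Ax)_j$. Order the variables so that $M_0:=\sqrt K\ge M_1\ge\dots\ge M_r$, and put $\lambda_i:=M_i^2$ and $M_{r+1}:=1$.

Fix a small $\delta>0$. We write $X\lesssim Y$ if $X\le K^{O(\delta)}Y$ for large $K$. \emph{The constant in this exponent depends only on $r$ and on such constants in the hypotheses.} How large $K$ has to be may depend on all fixed parameters.

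A \emph{substitution} replaces a variable $x_i$ with $i\ge1$ by $\Lambda(x)$. Here $\Lambda$ is a linear form in $x_0,x_i,\dots,x_r$ with bounded integer coefficients that involves $x_i$. We then multiply $P$ and $\ell$ by a bounded positive integer to clear denominators. A substitution is injective. After enlarging $C$, it preserves (A2), (A3) and the second part of (A1), and it preserves all of (A1) if $\Lambda$ does not involve $x_0$. A variable that does not occur in $P$ can be deleted by fixing its most frequent value in $\Omega$.

\begin{definition}
If column $j\ge1$ of $A$ is nonzero, its \emph{pivot} $p(j)\ge0$ is the least $i$ with $A_{ij}\ne0$. We say that $A$ is in \emph{normal form} if these pivots are distinct. The index $j$ is \emph{ordinary} if $p(j)\le j$ and \emph{oversized} otherwise. An oversized index is \emph{simple} if $p(j)=j+1$ and $p(j+1)<j$. We put $D_j:=M_jM_{p(j)}$.
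\end{definition}

Substitutions not involving $x_0$ bring $A$ into normal form. Indeed, Gaussian elimination makes the pivots distinct by adding multiples of columns $i$ to columns $j$ with $1\le i<j$. The corresponding row operations do not change any pivot. By symmetry,
\begin{equation}\label{eq:support}
A_{ij}\ne0\quad\text{implies}\quad i\ge p(j)\ \text{ and }\ j\ge p(i)\qquad(i,j\ge1).
\end{equation}

In the following definitions and lemmas, $A$ is in normal form and its columns $1,\dots,r$ are nonzero. Fix a constant $L$ that is large in terms of $A$. A point $x$ is \emph{generic} if $|\Lambda(x)|\gtrsim\lambda_i$ for every nonzero integer linear form $\Lambda$ with coefficients in $[-L,L]$, where $i\ge0$ is the least index occurring in $\Lambda$. In particular, these forms do not vanish at $x$, and $|g_j(x)|\gtrsim\lambda_{p(j)}$.

Call $t\in\{0,\dots,r+1\}$ a \emph{cut} if $p(j)<t$ for all $1\le j<t$. Put $B_t:=\{j:p(j)\ge t\}$ and $D_t^*:=\max_{j\in B_t}D_j$, with $\max\emptyset=0$. Let $Q^t$ be obtained from $Q$ by deleting all terms that involve a variable in $B_t$.

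\begin{fact}\label{fact:cut}
Let $t$ be a cut.
\begin{enumerate}
\item[(1)] Every $j\in B_t$ satisfies $j\ge t$, and at most one index $j\ge\max\{t,1\}$ lies outside $B_t$.
\item[(2)] The form $Q^t$ is in normal form with the same pivots, and simple indices outside $B_t$ remain simple.
\item[(3)] On a box with sides $\lesssim M_i$ on which $|x_i|\lesssim\lambda_i$, the function $Q-Q^t$ has size $\lesssim(D_t^*)^2$ and varies by $\lesssim D_t^*M_t$.
\end{enumerate}
\end{fact}
\begin{proof}
For $t\ge1$, the columns $1,\dots,t-1$ use all but one of the possible pivots $0,\dots,t-1$. This gives (1). No row with index less than $t$ is deleted, which gives (2). A deleted term is a multiple of $x_jx_i$ with $j\in B_t$ and $i\ge p(j)$. It has size $\lesssim D_j^2$ and varies by $\lesssim D_j(M_j+M_{p(j)})$.
\end{proof}

The proof rests on the following two lemmas, which are proven in Sections~\ref{sec:fibre} and~\ref{sec:circle}.

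\begin{lemma}\label{lem:fibre}
There is a cut $t$ such that, with $D:=\max\{\sigma,D_t^*\}$ and $\kappa:=\max\{\sigma,M_t\}$, the following hold.
\begin{enumerate}
\item[(1)] We have $\kappa\le D$. Every $j\notin B_t$ satisfies $\kappa\le M_{p(j)}$ and is ordinary or simple.
\item[(2)] Let $\Omega$ be admissible for $Q$ and consist of generic points. Then the number of points of $\Omega$ with given coordinates outside $B_t$ is $\lesssim(\sigma/D)\prod_{j\in B_t}M_j$.
\end{enumerate}
\end{lemma}

Given $D$, $\kappa$ and $\ell$, call a set $\Omega$ of generic points \emph{narrow} if all $x,x'\in\Omega$ satisfy
\[
|x_i|\lesssim\lambda_i,\qquad|x_i-x_i'|\lesssim M_i,\qquad|Q(x)-\ell|\lesssim D^2,\qquad|Q(x)-Q(x')|\lesssim\kappa D.
\]
Let $F^*(\ell)$ be the maximum of $|\Omega|/(DM_1\cdots M_r)$ over all narrow sets.

\begin{lemma}\label{lem:circle}
Suppose that $1\le\kappa\le D\le K^{O(1)}$, and that every index $j$ satisfies $\kappa\le M_{p(j)}$ and is ordinary or simple. Then $\sum_\ell F^*(\ell)^2\lesssim1$.
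\end{lemma}

We first deduce the case $d=0$.

\begin{claim}\label{cl:hom}
For every fixed $A$ and $C$, all scales in $[1,\sqrt K]$ and all $1\le\sigma\le K^C$, we have $\sum_\ell F_Q(\ell)^2\lesssim1$.
\end{claim}
\begin{proof}
We use induction on $\sum_{i=1}^r(1+\lfloor\log\lambda_i/(\delta\log K)\rfloor)$, which is at most $r(1+1/\delta)$. Each step loses only a constant factor, and only finitely many matrices occur.

Bring $A$ into normal form and delete the variables that do not occur. Let $\Omega$ be admissible. Consider first its points that satisfy $|\Lambda(x)|\ge K^{-\delta}\lambda_i$ for all forms in the definition of genericity. Take $t,D,\kappa$ from Lemma~\ref{lem:fibre}. By (A2) and Fact~\ref{fact:cut}, the projection of these points to the coordinates outside $B_t$ is narrow for $Q^t$. Hence, by Lemma~\ref{lem:fibre}, they contribute $\lesssim F^*(\ell)$ to $F_Q(\ell)$, where $F^*$ refers to $Q^t$. Lemma~\ref{lem:circle} bounds the sum of squares of these contributions.

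Now consider the points at which a given $\Lambda$ violates this inequality. If $\Lambda$ involves $x_0$, then it must also involve another variable, and the first such variable $x_i$ has $\lambda_i=\Omega(K)$. So in all cases $|\Lambda(x)|=O(K^{-\delta}\lambda_i)$, where $i\ge1$ is the first positive index in $\Lambda$. Substitute $\Lambda(x)$ for $x_i$.

If $\lambda_i\le K^\delta$, then $\Lambda$ does not involve $x_0$ and $|\Lambda(x)|<1$. The new variable is therefore zero, and we delete it. Otherwise, put $M_i':=K^{-\delta/2}M_i$ and split the points into $O(M_i/M_i')$ sets on which the new variable varies by at most $M_i'$. These sets are admissible with $M_i'$ in place of $M_i$, since decreasing a scale weakens (A3). In both cases, the contribution to $F_Q(\ell)$ is at most a constant times a function to which the induction hypothesis applies.
\end{proof}

It remains to remove the linear terms. Bring $A$ into normal form, and let $N$ be the set of $j\ge1$ whose column is zero. The equations $2(Az)_j=d_j$, for $j\ge 1$ with $j\notin N$, form a triangular system in the coordinates of $z$ indexed by pivots. So they have a solution, supported on these coordinates, with entries $O(\Delta)$ and $hz$ integral for a bounded integer $h\ge2$. Then
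\[
Q(x)+d\cdot x=Q(x+z)+\sum_{j\in N}d_jx_j+c,\qquad c:=(d_0-2(Az)_0)K-Q(z).
\]
We use $h(x+z)$ as the new variables. This preserves (A1), since $\Delta\le\lambda_i$. It replaces $K$ by $h(K+z_0)\in[K,O(K)]$ and $\ell$ by $h^2(\ell-c)$. As $d$ varies, the pair $(z_0,c)$ takes only $O(\Delta^4)$ values.

Among the $j\in N$ with $d_j\ne0$, let $j^*$ have the largest scale $M$, and put $M:=1$ if there is none. Let $\sigma':=\Delta\max\{\sigma,M\}$. The sum $\sum_{j\in N}d_jx_j$ has size $O(\Delta M^2)$ and varies by $O(\Delta M)$ on $\Omega$.

If $M\le\sigma$, then $\Omega$ is admissible for $Q$ with parameter $\sigma'$. If $M>\sigma$, then (A3) shows that $x_{j^*}$ takes $O(\sigma)$ values once the other coordinates are given. Moreover, the projection of $\Omega$ that forgets $x_{j^*}$ is admissible for $Q$ with parameter $\sigma'$, by (A3) applied with $\min\{\mu,M\}$. In both cases, $|\Omega|/(\sigma\prod_iM_i)$ is at most $O(\Delta)$ times a value of a function covered by Claim~\ref{cl:hom}.

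Summing over $(z_0,c)$ and $j^*$, we find that the sum in the theorem is $\lesssim\Delta^6$. Choosing $\delta$ small completes the proof.

\section{Proof of Lemma~\ref{lem:fibre}}\label{sec:fibre}

Let $t\ge0$ be the least index such that either $M_t\le\sigma$, or $t$ is oversized and is not simple or has $M_{p(t)}\le\sigma$. An oversized $j<t$ is then simple, and $p(j)=j+1$ is ordinary with scale greater than $\sigma$. Hence $p(j)<t$, and so $t$ is a cut.

For $j\notin B_t$, we have $M_{p(j)}\ge M_{t-1}\ge\kappa$. If $M_t>\sigma$, then $t$ is oversized, so $t\in B_t$ and $M_t\le D_t\le D$. This proves (1).

Fix the coordinates outside $B_t$, and let $\varrho$ be the number of remaining points of $\Omega$ divided by $\sigma\prod_{j\in B_t}M_j$. Clearly $\varrho=O(1/\sigma)$. We have to show that $\varrho\lesssim1/D_j$ for each $j\in B_t$. To do so, we may fix further coordinates in $B_t$ and count the others.

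If two generic points differ only in $x_j$, and $g_j$ has the same sign at both, then their values of $Q$ differ by $\gtrsim\lambda_{p(j)}|x_j-x_j'|$. By (A3), it follows that when all other coordinates are fixed,
\begin{equation}\label{eq:one}
x_j\text{ takes }\lesssim1+\frac{\sigma+\sigma^2/M_j}{\lambda_{p(j)}}\text{ values.}
\end{equation}

\begin{claim}\label{cl:small}
If $j\in B_t$ and $M_{p(j)}\le\sigma$, then $\varrho\lesssim1/D_j$.
\end{claim}
\begin{proof}
We may assume $D_j\ge\sigma$. By~\eqref{eq:one}, $\varrho\lesssim1/(\sigma M_j)+1/(M_j\lambda_{p(j)})+\sigma/D_j^2\le3/D_j$.
\end{proof}

This finishes the proof if $M_t\le\sigma$. So assume that $M_t>\sigma$. Then $t$ is oversized, and we put $y:=p(t)>t$. The form $g_t$ only involves variables with index at least $y$.

\begin{claim}\label{cl:two}
Let $i\in B_t$ with $t<i<y$, and put $H:=\min\{M_i,(M_t\lambda_y+\sigma^2)/\lambda_{p(i)}\}$. Then
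\[
\varrho\lesssim\frac{1+H/M_y}{M_tM_i}.
\]
\end{claim}
\begin{proof}
Fix all coordinates except $x_t$ and $x_i$. Then $Q=2g_tx_t+f(x_i)$, where $g_t$ is constant and $f'=2g_i$. By (A1) and (A2), $f(x_i)$ lies in an interval of length $\lesssim M_t\lambda_y+\sigma^2$. So $x_i$ lies in two intervals of length $\lesssim H$. It suffices to show that there are $\lesssim\sigma(1+H/M_y)$ pairs $(x_t,x_i)$, at least on average over the fixed coordinates in $B_t$.

If $M_y\le\sigma$, then by~\eqref{eq:one} each $x_i$ allows $\lesssim1+\sigma/\lambda_y\lesssim\sigma/M_y$ values of $x_t$, and we are done. So let $M_y>\sigma$. By (A3), $Q$ takes $O(\sigma)$ values. For each value, $x_i$ solves a congruence modulo $g_t$ and determines $x_t$. If $A_{ii}\ne0$, then Lemma~\ref{lem:cong} gives $\lesssim1+H/M_y$ solutions.

If $A_{ii}=0$, then $g_i$ is constant as well, and there are $\lesssim1+H\gcd(g_t,g_i)/\lambda_y$ solutions. The indices $y$ and $p(i)$ are distinct, larger than $t$, and different from $i$. By Fact~\ref{fact:cut}, one of them, say $z$, lies in $B_t$. We average over $x_z$.

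The forms $g_t$ and $g_i$ are linearly independent, so some nonzero integer combination of them does not involve $x_z$. Its value is a fixed nonzero multiple of the gcd. The gcd is also $\lesssim\min\{\lambda_y,\lambda_z\}$. One of $g_t,g_i$ involves $x_z$, so a given $n$ divides both for a proportion $O(1/n+1/M_z)$ of the values of $x_z$ in its interval. Summing over the divisors $n$, the average gcd is $\lesssim1+\min\{\lambda_y,\lambda_z\}/M_z\le2M_y$, as required.
\end{proof}

\begin{claim}\label{cl:Dt}
We have $\varrho\lesssim1/D_t$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:small}, we may assume $M_y>\sigma$, so that $t$ is not simple. If $y\notin B_t$, then $p(y)<t$, and hence $y>t+1$. By Fact~\ref{fact:cut}, $i:=t+1$ lies in $B_t$. Claim~\ref{cl:two} with $H\le M_i$ and $M_i\ge M_y$ gives the assertion.

If $y\in B_t$, fix all coordinates except $x_t$ and $x_y$. By (A3), $Q$ takes $O(\sigma)$ values. Expressing $x_y$ in terms of $g_t$, we can write $A_{ty}^2Q=g_t\Lambda+Q'$. Here $Q'$ involves neither $x_t$ nor $x_y$, and $\Lambda$ is an integer linear form that involves $x_t$. By genericity, $g_t\Lambda\ne0$. The values of $g_t$ and $\Lambda$ determine $(x_t,x_y)$, so the divisor bound gives $\lesssim\sigma$ pairs in total.
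\end{proof}

Finally, let $j\in B_t\setminus\{t\}$ with $M_{p(j)}>\sigma$. If $j\ge y$ or $p(j)\ge y$, then $D_j\le D_t$ and Claim~\ref{cl:Dt} suffices. Otherwise $M_y\le M_{p(j)}\le M_t$, and Claim~\ref{cl:two} with $i=j$ gives
\[
\varrho\lesssim\frac1{M_tM_j}+\frac{M_y}{M_j\lambda_{p(j)}}+\frac{\sigma^2}{M_tM_jM_y\lambda_{p(j)}}\le\frac3{D_j}.
\]

\section{Proof of Lemma~\ref{lem:circle}}\label{sec:circle}

We use induction on $r$. The argument below also covers $r=0$. Let $K^{b\delta}$ be the factor implicit in the definitions of generic points and narrow sets. Choose $b_1$ large in terms of $b$ and $r$, and $b_2$ large in terms of $b_1$. Put $Z:=\kappa D$.

Let $m_i:=\max\{1,K^{-(b+1)\delta}M_i\}$. Fix a smooth function $w_0\ge0$ supported in $(-1,1)$ with $w_0\ge1$ on $[-\frac12,\frac12]$. For $c,u\in\Z^r$, put
\[
w(u):=\prod_i\frac{w_0(u_i/m_i)}{m_i},\qquad\varphi_c(\theta):=\sum_uw(u)\,\ex(\theta Q(c+u)).
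\]
Let $\mathcal C$ be the set of points $c$ that satisfy genericity and $|c_i|\lesssim\lambda_i$ with the factor $2K^{b\delta}$. If $c\in\mathcal C$ and $w(u)\ne0$, then each form in the definition of genericity satisfies $\Lambda(c+u)=(1+o(1))\Lambda(c)$. In particular, all these points $c+u$ are generic.

Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]$ whose Fourier transform $\hat\psi$ is supported in $[-\frac12,\frac12]$. For a function $f$ of $\theta$, define
\[
I_c[f](n):=\kappa\int\hat\psi(Z\theta)f(\theta)\varphi_c(\theta)\ex(-\theta n)\,d\theta,\qquad\text{so that}\qquad I_c[1](n)=\frac1D\sum_uw(u)\,\psi\Big(\frac{Q(c+u)-n}Z\Big).
\]
A narrow set splits into $\lesssim1$ pieces, each of which has sides at most $m_i/4$ and on which $Q$ varies by at most $Z$. Considering the largest piece, we find an integer $s$ with $|s|\lesssim D^2$ such that
\begin{equation}\label{eq:major}
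F^*(\ell)\lesssim I_c[1](\ell-s)\qquad\text{for }\gtrsim\textstyle\prod_iM_i\text{ points }c\in\mathcal C.
\end{equation}
Only $K^{O(1)}$ values of $\ell$ have $F^*(\ell)>0$, so we omit negligible errors from now on.

Say that $i$ is \emph{later} than $j$ if $p(i)>p(j)$. If $j$ is simple, then every later $i$ satisfies $i>j+1$, and hence $M_i\le M_{p(j)}$. Define
\[
R_j:=\begin{cases}\max\{1,\,K^{-b_1\delta}\min\{M_j,\max_{i\text{ later than }j}M_i\}\}&\text{if $j$ is ordinary,}\\ \max\{1,\,K^{-b_1\delta}M_{p(j)}\}&\text{if $j$ is simple.}\end{cases}
\]
The \emph{arcs of $j$} are the disjoint intervals $|\theta-a/q|\le K^{-b_1\delta}/(q\lambda_{p(j)})$ with $q\le R_j$. Let $\chi_j$ be a sum of rescaled copies of a fixed smooth $[0,1]$-valued bump, supported on these arcs and equal to $1$ on their middle halves. We have $1=f_0+\sum_{j=1}^rf_j$, where
\[
f_0:=\prod_i(1-\chi_i),\qquad f_j:=\chi_j\prod_{i\text{ later than }j}(1-\chi_i).
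\]

\subsection{The arcs}

Fix $j\ge1$ and put $t:=\min\{j,p(j)\}$. We check that $t$ is a cut. Otherwise $t=i+1=p(i)$ for a simple index $i$, and so $t$ is ordinary. Then $j$ is ordinary and $p(j)=t=p(i)$, a contradiction.

The set $B_t$ contains $j$ and all later indices. If $j$ is ordinary, it contains nothing else. If $j$ is simple, then its other members are larger than $j+1$, so $D_t^*=D_j$. Put $D':=\max\{D,D_t^*\}$ and $\kappa':=M_t$. Then $\kappa\le\kappa'\le D'$, and $Q^t,D',\kappa'$ satisfy the hypotheses of the lemma with fewer variables. Let $F_j^*$ be the corresponding function, defined with a suitably larger implicit factor.

\begin{claim}\label{cl:arcs}
For $c\in\mathcal C$ and $|s|\lesssim D^2$, we have $|I_c[f_j](\ell-s)|\lesssim F_j^*(\ell)$.
\end{claim}
\begin{proof}
Fix the coordinates of $x=c+u$ outside $B_t$. Let $\varphi(\theta)$ be the sum over the coordinates in $B_t$, with their weights. We show that
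\begin{equation}\label{eq:level}
\kappa\int_{|\theta|\le1/(2Z)}\chi_j(\theta)|\varphi(\theta)|\,d\theta\lesssim\frac1{D'}.
\end{equation}
The bound $O(1/D)$ is trivial, so we need $\lesssim1/D_t^*$. Observe that for each $q\ge2$, only $O(q/Z)$ arcs with denominator $q$ meet the range of integration.

Suppose that $j$ is simple. Fix all variables except $x_j$, in which $Q$ is linear with slope $2g_j$. By Lemma~\ref{lem:poisson}(1), the sum over $x_j$ is negligible unless $\|2\theta g_j\|\lesssim1/M_j$. On the arc around $a/q$, this forces $q\mid2g_j$ and $|\theta-a/q|\lesssim1/(M_j\lambda_{p(j)})$. By the divisor bound, the left-hand side of~\eqref{eq:level} is
\[
\lesssim\frac{\kappa(1+M_{p(j)}/Z)}{M_j\lambda_{p(j)}}\le\frac2{D_j}.
\]

Suppose that $j$ is ordinary, so $t=p(j)$. Choose $i\in B_t$ with $D_i=D_t^*$. On the arc around $0$, we have $|2\theta g_i|\le\frac12$. By genericity and Lemma~\ref{lem:poisson}(1), the sum over $x_i$ is negligible unless $|\theta|\lesssim1/(M_i\lambda_{p(i)})$. So this arc contributes $\lesssim\kappa/(M_i\lambda_{p(i)})\le1/D_t^*$.

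For the arcs with $q\ge2$, let $i$ instead be a later index of largest scale, and fix all variables except $x_i$ and $x_j$. We have $q\le K^{-\delta}\min\{m_i,m_j\}$ and $|g_i|,|g_j|\lesssim\lambda_t$. By Lemma~\ref{lem:poisson}(2), the sum over $x_i,x_j$ on the arc around $a/q$ is $O(|S(a,q)|)$, where $S(a,q)$ is the mean of $\ex(aQ/q)$ over $x_i,x_j$ modulo $q$.

If the principal submatrix of $A$ on $\{i,j\}$ is nonsingular, then squaring gives $|S(a,q)|=O(1/q)$. Otherwise, let $v$ be a primitive integer vector in its kernel. Translation by $v$ changes $Q$ by $2v^TAx$, which does not depend on $x_i,x_j$. This number is nonzero by genericity, since columns $i$ and $j$ are independent. So $S(a,q)=0$ unless $q$ divides it. In both cases $\sum_q\max_a|S(a,q)|\lesssim1$. These arcs therefore contribute $\lesssim\kappa/(Z\lambda_t)\le1/\lambda_t\le1/D_t^*$. This proves~\eqref{eq:level}.

Next, $Z\le\kappa'D'$, and $R_i\lambda_{p(i)}\le M_i\lambda_{p(i)}\le\kappa'D'$ for $i\in B_t$. So the Fourier transform of $\hat\psi(Z\theta)f_j(\theta)$ is negligible beyond $K^{O(\delta)}\kappa'D'$. Hence a point $x$ contributes to $I_c[f_j](\ell-s)$ only if $|Q(x)-\ell+s|\lesssim\kappa'D'$. By Fact~\ref{fact:cut}, the projections of these points to the coordinates outside $B_t$ form a narrow set for $Q^t,D',\kappa'$. By~\eqref{eq:level}, each projection contributes $\lesssim1/(D'\prod_{i\notin B_t}M_i)$.
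\end{proof}

\subsection{The complement of the arcs}

Let $\Theta$ be the support of $\hat\psi(Z\theta)f_0(\theta)$, and write $\E_c$ for $(\prod_i\lambda_i)^{-1}\sum_{c\in\mathcal C}$. Our goal is the estimate
\begin{equation}\label{eq:goal}
\int_\Theta\E_c|\varphi_c(\theta)|^2\,d\theta\lesssim\frac1{Z\prod_iM_i}.
\end{equation}
With implicit factors that depend only on $b$ and $r$, define
\[
\rho_j(\theta):=\begin{cases}1+\#\{v\in\Z:0<|v|\lesssim M_j,\ \|\theta v\|\lesssim1/\lambda_{p(j)}\}&\text{if $j$ is ordinary,}\\[2pt] 1+\dfrac{M_j}{\lambda_{p(j)}}\,\#\{v\in\Z:0<|v|\lesssim\lambda_{p(j)},\ \|\theta v\|\lesssim1/M_j\}&\text{if $j$ is simple.}\end{cases}
\]
Let $j_0$ be the index with pivot $0$, if there is one. Let $Q^\circ$ be $Q$ with $x_0$ set to zero, and put
\[
\varphi_c(\theta,\alpha):=\sum_uw(u)\,\ex(\theta Q^\circ(c+u)+\alpha u_{j_0}).
\]
Then $|\varphi_c(\theta)|=|\varphi_c(\theta,2A_{0j_0}K\theta)|$. If $j_0$ does not exist, we omit the term $\alpha u_{j_0}$, and $|\varphi_c(\theta)|=|\varphi_c(\theta,\alpha)|$ for all $\alpha$.

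\begin{claim}\label{cl:mean}
For every $\theta$,
\[
\int_0^1\E_c|\varphi_c(\theta,\alpha)|^2\,d\alpha\lesssim\frac{\prod_{j\ne j_0}\rho_j(\theta)}{\prod_jM_j}.
\]
This remains true if $w$ is multiplied by a fixed monomial in the $u_i/m_i$, and if the factor $2K^{b\delta}$ in the definition of $\mathcal C$ is doubled.
\end{claim}
\begin{proof}
Insert into the sum the indicators of $g_j(c+u)\ne0$ for the simple indices $j$. They all equal $1$ for $c\in\mathcal C$. Now majorize $\E_c$ by an average over independent $c_i$, each with a smooth weight on an interval of length $K^{O(\delta)}\lambda_i$.

We move the sums over the $u_j$ outside the squared modulus one at a time, in order of increasing pivot. A sum that has been moved becomes an average with the absolute values of its weights, and we call its variable \emph{frozen}. For $j_0$, Parseval's identity in $\alpha$ does this and gives a factor $\lesssim1/M_{j_0}$. We show that every other $j$ gives a factor $\lesssim\rho_j/M_j$.

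Put $p:=p(j)$, and condition on the frozen variables and on all $c_i$ with $i\ne p$. By~\eqref{eq:support}, $j$ is the only unfrozen index $i$ with $A_{pi}\ne0$. The indicators that belong to unfrozen indices other than $j$ only involve variables with index greater than $p$.

If $j$ is ordinary, then the inner sum equals, up to a unimodular factor,
\[
\sum_{u_j}w_j(u_j)\,\ex(2\theta A_{pj}c_pu_j)\,H(u_j),
\]
where $w_j$ is the weight of $u_j$ and $H$ does not depend on $c_p$. Expand the square and average over $c_p$. Only pairs with $\|2\theta A_{pj}(u_j-u_j')\|\lesssim1/\lambda_p$ survive. Hence the average is $\lesssim(\rho_j/M_j)\sum_{u_j}|w_j(u_j)||H(u_j)|^2$, as required.

If $j$ is simple, then all variables in $g_j$ are frozen, by~\eqref{eq:support}. So the sum over $u_j$ splits off as a factor, and the modulus of the other factor does not depend on $c_p$. The first factor is $O(1)$, and it is negligible unless $g_j\ne0$ and $\|2\theta g_j\|\lesssim1/M_j$. Different values of $c_p$ give different values of $g_j$, and $|g_j|\lesssim\lambda_p$. So this event has probability $\lesssim\rho_j/M_j$.
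\end{proof}

The claim averages over $\alpha$, but in~\eqref{eq:goal} the value of $\alpha$ is tied to $\theta$. The next claim produces this average from small changes of $\theta$. Let $d(\theta)$ be the distance from $\theta$ to the nearest fraction with $q\le K^{1/2+\delta}$. For a large constant $L_0$, the points with $d(\theta)\le K^{-L_0}$ have too little measure to affect~\eqref{eq:goal}, and we remove them from $\Theta$. Let $\Theta^+$ be the set of $\theta$ with $|\theta|\le1/Z$ and $d(\theta)\ge K^{-L_0}/2$ that avoid the middle quarter of every arc. Put $\omega(\theta):=\max\{1,1/(Kd(\theta))\}$ if $j_0$ exists, and $\omega:=1$ otherwise.

\begin{claim}\label{cl:shift}
We have
\[
\int_\Theta\E_c|\varphi_c(\theta)|^2\,d\theta\lesssim\frac1{\prod_iM_i}\int_{\Theta^+}\omega(\theta)\prod_{j\ne j_0}\rho_j(\theta)\,d\theta.
\]
\end{claim}
\begin{proof}
If $j_0$ does not exist, this follows from Claim~\ref{cl:mean}. Otherwise, put $B(\theta):=K^{-b_1\delta}\min\{1/K,d(\theta)\}$, and consider $\theta\in\Theta^+$ and $|\beta|\le B(\theta)$. By Dirichlet's theorem, there is a fraction with $q\le K^{1/2+\delta}$ and $|q\theta-a|\le K^{-1/2-\delta}$. For $c\in\mathcal C$, let $n_i$ be $\beta c_i/(q\theta-a)$ rounded towards zero, and put $\tilde c_i:=c_i+qn_i$. Then
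\[
\theta\tilde c_i\equiv(\theta+\beta)c_i+O(K^{-1/2-\delta})\pmod1,\qquad|\tilde c_i-c_i|\le K^{-b_1\delta}|c_i|.
\]
So $\tilde c$ lies in the enlarged set allowed in Claim~\ref{cl:mean}. The map $c\mapsto\tilde c$ has fibres of size $O(1)$, because coordinates with the same image differ by a multiple of $q$ of size $O(q)$.

Modulo $1$ and up to a constant, $(\theta+\beta)Q^\circ(c+u)-\theta Q^\circ(\tilde c+u)$ is a quadratic polynomial in the $u_i/m_i$ with coefficients $O(K^{-\delta})$. Expand its exponential in a Taylor series, truncated after a large fixed number of terms. This bounds $|\varphi_c(\theta+\beta)|$ by a constant times a sum of $O(1)$ terms $|\varphi_{\tilde c}(\theta,\alpha)|$, each with $w$ multiplied by a fixed monomial, where $\alpha=2A_{0j_0}K(\theta+\beta)$. As $\beta$ varies, $\alpha$ runs through an interval of length less than $1$ at speed at least $K$. By Claim~\ref{cl:mean},
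\[
\frac1{B(\theta)}\int_{|\beta|\le B(\theta)}\E_c|\varphi_c(\theta+\beta)|^2\,d\beta\lesssim\frac{1}{KB(\theta)}\cdot\frac{\prod_{j\ne j_0}\rho_j(\theta)}{\prod_iM_i}\lesssim\omega(\theta)\,\frac{\prod_{j\ne j_0}\rho_j(\theta)}{\prod_iM_i}.
\]
Integrate this over $\theta\in\Theta^+$. For $\theta'\in\Theta$, every $\theta$ within $B(\theta')/2$ of $\theta'$ lies in $\Theta^+$ and satisfies $B(\theta')/2\le B(\theta)\le2B(\theta')$. The claim follows from Fubini's theorem.
\end{proof}

\begin{claim}\label{cl:measure}
We have $\int_{\Theta^+}\omega(\theta)\prod_{j\ne j_0}\rho_j(\theta)\,d\theta\lesssim1/Z$.
\end{claim}
\begin{proof}
Let $\theta\in\Theta^+$. Call a factor of the integrand \emph{large} if it exceeds $K^{b_2\delta}$. If $\rho_j$ is large, then Lemma~\ref{lem:dioph} gives a fraction with
\[
q\lesssim\lambda_{p(j)},\qquad\rho_j\lesssim\min\Big\{\frac{M_j}q,\ \frac1{\lambda_{p(j)}|q\theta-a|}\Big\},
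\]
where the implicit factors depend only on $b$ and $r$. By the choice of $b_2$, we have $q\le K^{-b_1\delta}M_j$ and $q|q\theta-a|\le\frac12$. Also $q>R_j$, since otherwise $\theta$ would lie in the middle quarter of an arc of $j$.

Two large factors $\rho_j$ and $\rho_i$ have different fractions. Indeed, if $i$ is later than $j$ and the fractions agree, then $q\le K^{-b_1\delta}\min\{M_i,M_j\}\le R_j$.

If $\omega$ is large, assign to it the fraction that attains $d(\theta)$. It also satisfies $q|q\theta-a|\le\frac12$, and it has $q\ge2$ because $\theta$ avoids the middle quarters of the arcs of $j_0$. It may coincide with the fraction of one $\rho_j$. In every case, the product of the large factors assigned to a fraction $a/q$ is
\begin{equation}\label{eq:weight}
\lesssim\frac1{q^2|\theta-a/q|}.
\end{equation}
For $\rho_j$ alone this follows from $q\lesssim\lambda_{p(j)}$, for $\omega$ alone from $q^2\lesssim K$, and for both from $qM_j\lesssim K$.

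List the distinct fractions as $a_1/q_1,\dots,a_n/q_n$ with $2\le q_1\le\dots\le q_n$, and put $\beta_i:=|\theta-a_i/q_i|$. Since $q_iq_{i+1}(\beta_i+\beta_{i+1})\ge1$ and $q_{i+1}^2\beta_{i+1}\le\frac12$, we have
\[
q_iq_{i+1}\beta_i\ge\tfrac12\qquad\text{and}\qquad\beta_{i+1}\le\beta_i.
\]
Fix $n\le r+1$ and dyadic sizes $\bar q_i$ and $\bar\beta_i$ for $q_i$ and $\beta_i$. There are $\lesssim1$ choices. If $n=0$, the integrand is $\lesssim1$ and $\Theta^+$ has measure $O(1/Z)$.

Let $n\ge1$. There are $O(\bar q_1^2/Z)$ choices for the first fraction, as $0<|a_1/q_1|\le2/Z$. Given the $i$-th fraction, the next one lies within $O(\bar\beta_i)$ of it. So it has $O(1+\bar q_{i+1}^2\bar\beta_i)=O(\bar q_{i+1}^2\bar\beta_i)$ choices. Given the last fraction, $\theta$ lies in a set of measure $O(\bar\beta_n)$. The total measure is therefore $O(Z^{-1}\prod_i\bar q_i^2\bar\beta_i)$. Together with~\eqref{eq:weight}, this proves the claim.
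\end{proof}

Claims~\ref{cl:shift} and~\ref{cl:measure} prove~\eqref{eq:goal}. By~\eqref{eq:major} and Claim~\ref{cl:arcs},
\[
F^*(\ell)^2\lesssim\sum_{j=1}^rF_j^*(\ell)^2+\frac1{\prod_iM_i}\sum_{c\in\mathcal C}\ \max_{|s|\lesssim D^2}|I_c[f_0](\ell-s)|^2.
\]
Sum over $\ell$. The first term contributes $\lesssim1$ by induction. Since $D^2\ge Z$, Lemma~\ref{lem:max} and~\eqref{eq:goal} show that the second term contributes
\[
\lesssim\Big(\prod_iM_i\Big)\frac{D^2}Z\,\kappa^2\int_\Theta\E_c|\varphi_c(\theta)|^2\,d\theta\lesssim\frac{\kappa^2D^2}{Z^2}=1.
\]
This completes the proof of Lemma~\ref{lem:circle}, and hence of Theorem~\ref{thm:main}.

\appendix
\section{Standard estimates}

\begin{lemma}\label{lem:dioph}
Let $H\ge1$ and $0<\tau<\frac12$, and let $n$ be the number of integers $0<|v|\le H$ with $\|\theta v\|\le\tau$. Then either $n=O(H\tau)$, or there is a fraction $a/q$ with $q\le H$ and $n\le2\min\{H/q,\tau/|q\theta-a|\}$.
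\end{lemma}
\begin{proof}
Consider the points of the unimodular lattice $\{(v,\theta v-a):v,a\in\Z\}$ in $[-H,H]\times[-\tau,\tau]$. If they span the plane, their number is at most a constant times the area of the rectangle. Otherwise, if $n>0$, they are multiples of one primitive vector $(q,q\theta-a)$.
\end{proof}

\begin{lemma}\label{lem:cong}
Let $f$ be an integer quadratic polynomial with bounded nonzero leading coefficient, and let $n\ge1$. An interval of length $H$ contains $O(n^{o(1)}(1+H/\sqrt n))$ integers $v$ with $n\mid f(v)$.
\end{lemma}
\begin{proof}
After completing the square, it suffices to treat $z^2\equiv c\pmod n$. Consider a prime power $p^e$ that exactly divides $n$. If $p^e\mid c$, then $p^{\lceil e/2\rceil}\mid z$. Otherwise, if there is a solution, $c$ has valuation $2h<e$, and $z$ lies in at most four classes modulo $p^{e-h}$. So $z$ lies in $n^{o(1)}$ classes modulo a divisor of $n$ that is at least $\sqrt n$.
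\end{proof}

\begin{lemma}\label{lem:poisson}
Fix $\delta>0$ and a smooth function $w_0$ supported in $(-1,1)$.
\begin{enumerate}
\item[(1)] Let $1\le m\le K$, and let $f$ be a real polynomial of degree at most two with $h\le|f'|\le\min\{2h,\frac12\}$ on $[-m,m]$. If $hm\ge K^\delta$, then $\sum_{u\in\Z}w_0(u/m)\ex(f(u))$ is negligible.
\item[(2)] Let $f\colon\Z^2\to\mathbb C$ be bounded and have period $q\le K$ in both variables. Let $g$ be smooth and supported in $[-K,K]^2$, with derivatives of each order $n$ bounded by $O((K^{-\delta}/q)^n)$. Then, up to a negligible error, $\sum_uf(u)g(u)$ equals the mean of $f$ times $\int g$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), apply Poisson summation. The phase $f(y)-jy$ has derivative of size at least $\max\{h,|j|/2\}$ and second derivative $O(h/m)$, so repeated integration by parts applies for every $j\in\Z$. In (2), apply Poisson summation in each residue class modulo $q$. Integration by parts shows that the nonzero frequencies are negligible.
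\end{proof}

\begin{lemma}\label{lem:max}
Let $1\le Z\le H$ and $g(y)=\int_{|\theta|\le1/Z}f(\theta)\ex(-\theta y)\,d\theta$. Then
\[
\sum_{\ell\in\Z}\max_{|s|\le H}|g(\ell-s)|^2=O(H/Z)\int_{|\theta|\le1/Z}|f(\theta)|^2\,d\theta.
\]
\end{lemma}
\begin{proof}
By the fundamental theorem of calculus, the maximum is at most $O(1/Z)$ times the integral of $|g|^2+Z^2|g'|^2$ over $[\ell-H,\ell+H]$. Sum over $\ell$ and apply Plancherel's theorem.
\end{proof}

\end{document}
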